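# Sharp Limits of Pure Epistasis

Claude

*Autonomous unpublished manuscript*

## Abstract

In the genetic analysis of complex diseases, interactions are usually sought among loci that show lower-order effects. Purely epistatic models have no such effects, and it has long been asked how much heritability they can carry. The available answers cover only a few loci. We study this problem for any number $L$ of independent loci, arbitrary genotype frequencies, and models with no marginal effect of order $t$ or less. There is a sharp threshold in $t$. When the major genotype at every locus has frequency $1-a>1/2$, the threshold is $a(3-2a)L$. Above it, heritability is exponentially small. Below it, explicit models retain a constant heritability, which tends to one at prevalence $1/2$. We obtain the exact limit in the critical window for every prevalence. For strict models, where $t=L-1$, we give an exact formula over a range of prevalences, and bounds within a factor of four for every common allele frequency and prevalence. The results also determine the worst-case degree of $L_1$ polynomial approximation on the biased cube.

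## 1. Introduction

Interactions among genetic factors, and between genetic and environmental factors, are thought to contribute to many complex diseases. As the candidate interactions are numerous, most methods restrict the search. Two-stage procedures screen on marginal effects (Marchini et al., 2005), and hierarchical penalties admit an interaction only together with main effects (Bien et al., 2013). Both can miss a *purely epistatic* model, in which a group of loci affects risk but its small subsets show no association with disease.

How large such an effect can be is an extremal problem, because penetrances must lie in $[0,1]$. Culverhouse et al. (2002) studied it for two, three, and four loci without single-locus effects. Urbanowicz et al. (2012) developed the simulator GAMETES for *strict* models, in which no proper subset of loci has an effect, and estimated the maximal heritability for two loci. Hill et al. (2008) showed, for particular models of gene action, that extreme allele frequencies make most genetic variance additive. To our knowledge, the limit has not been determined for a general number of loci. Nor has it been known up to which order the effects of a sizable model can vanish.

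The same objects are called correlation-immune or resilient functions in cryptography and learning theory (Siegenthaler, 1984). Dachman-Soled et al. (2015) characterized the distance to bounded resilient functions through duality with $L_1$ polynomial approximation. For uniform bits, parity has no effects below the top order, so no threshold arises. For general product distributions, the standard approximation bounds go through $L_2$ (Blais et al., 2010). On bits with mean $a<1/2$, approximating parity in $L_2$ needs degree about $4a(1-a)L$. We show that the worst-case degree in $L_1$ is strictly smaller.

Our aim is to locate the threshold and describe the transition across it. The upper bound applies the Schwarz lemma to a product of complex measures. The matching models are combinations of Taylor coefficients of a product of single-locus factors. Complex-analytic bounds for related linear programs were used in population recovery (Moitra and Saks, 2013; Polyanskiy et al., 2017). Coefficients of powers of a Blaschke factor were studied by Szehr and Zarouf (2020). For strict models with identical loci, the exponential rate can also be expressed as a 2-summing norm, by Aubrun and Müller-Hermes (2024). Our proofs do not rely on these results.

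## 2. Methods

Let $X=(X_1,\ldots,X_L)$ consist of independent factors with laws $\mu_1,\ldots,\mu_L$. A factor can be a genotype or a categorical exposure. A penetrance function $f$ takes values in $[0,1]$. Its prevalence and broad-sense heritability are
$$
K=Ef(X),\qquad h^2=\frac{\operatorname{Var}f(X)}{K(1-K)}.
$$
We call a function $g$ *$t$-pure* if
$$
E\{g(X)\mid X_S\}=0\quad\text{for every }S\subseteq\{1,\ldots,L\}\text{ with }|S|\le t.
$$
The quantity of interest is
$$
H(t,K)=\max\{h^2:\ 0\le f\le 1,\ f-K\text{ is $t$-pure}\}.
$$
The case $t=1$ excludes main effects, and $t=L-1$ gives the strict models. Throughout, write $n=L-t-1$.

**The critical order.** For each $j$, fix a most probable value of $X_j$ and call it *major*. Let $m_j$ be its probability, and put
$$
a_j=1-m_j,\qquad r_j=\min\{1,a_j/m_j\},\qquad d_j=\frac{1-r_j}{1+r_j}=(2m_j-1)_+,\qquad B_j(z)=\frac{r_j+z}{1+r_jz}.
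$$
When $r_j=1$, we read $B_j\equiv1$. For a configuration $x$, define
$$
M(x)=\{j:\ m_j>1/2\text{ and $x_j$ is major}\},\qquad D(x)=\sum_{j\in M(x)}d_j .
$$
The critical order is
$$
\tau=L-ED(X)=\sum_{j=1}^L\tau_j,\qquad
\tau_j=\begin{cases}a_j(3-2a_j),&m_j>1/2,\\ 1,&m_j\le1/2.\end{cases}
$$
We also use $\sigma^2=\operatorname{Var}D(X)$ and $w=1+\sum_jd_j(1-d_j^2)$. Termwise comparison gives
$$
\sigma^2\le\tau/3,\qquad w\le1+4\tau/3. \tag{1}
$$

For a biallelic locus in Hardy–Weinberg equilibrium with minor allele frequency $p$, we have $m_j>1/2$ exactly when $p<1-1/\sqrt2\approx0.293$. In that case $m_j=(1-p)^2$.

### 2.1 Computation

Given $t$, $K\le1/2$, and a parameter $\lambda\ge4$, a $t$-pure model is built as follows.

**Step 1.** If $m_j\ge1/2$, set $\omega_j(x_j,z)=B_j(z)$ when $x_j$ is major, and $\omega_j(x_j,z)=-1$ otherwise. If $m_j<1/2$, choose complex numbers $\omega_j(x_j,z)$ of modulus one, free of $z$, with mean zero under $\mu_j$.

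**Step 2.** Expand the product
$$
\prod_{j=1}^L\omega_j(x_j,z)=\sum_{l\ge0}C_l(x)z^l .
$$

**Step 3.** With $R=\lambda w^{1/3}$, form
$$
U(x)=\frac{\lambda}{\lambda+4}\sum_{l=0}^{n}\min\Big\{1,\frac{n-l}{R}\Big\}C_l(x).
$$

**Step 4.** Take $f=K(1+\operatorname{Re}U)$ or $f=K(1+\operatorname{Im}U)$, whichever has the larger variance.

The choice in Step 1 is always possible. List the values of $X_j$, and find the first one at which the cumulative probability reaches $1/2$. The earlier values, this value, and the later values form three groups, each of probability at most $1/2$. These probabilities are the side lengths of a possibly degenerate triangle, and the directions of its sides give $\omega_j$.

Multiplying a truncated series by $B_j$ is a first-order recursion. One value $U(x)$ therefore costs $O(L(n+1))$ operations.

### 2.2 Statistical properties

We use two conditions.

**(C1)** The factors are independent and nonconstant, and each takes finitely many values, all with positive probability. Moreover, $0\le t\le L-1$ and $0<K\le1/2$.

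**(C2)** The factors share a fixed law with major probability $m>1/2$, and $K$ is fixed. As $L\to\infty$, $(\tau-t)/\sigma\to\xi\in\mathbb R$.

For genotypes, independence means linkage equilibrium. The restriction on $K$ loses nothing, since $f$ can be replaced by $1-f$. Condition (C2) describes the critical window and is needed only for exact limits. Subscripts are dropped when the laws are equal.

**Theorem 1.** *Under (C1), let $g$ be $t$-pure with $|g|\le1$. Then for every $x$ and every $0<\rho<1$,*
$$
|g(x)|\le\rho^{-n}\prod_{j\in M(x)}B_j(\rho).
$$

All proofs appear in the Appendix. For $\rho$ near one, the right side is close to $\rho^{D(x)-n}$. A pure model must therefore be nearly constant on the configurations where $D(x)$ is well above $n$. The next theorem shows that there is essentially no other obstruction.

**Theorem 2.** *Assume (C1). Let $\gamma=1$ if all $m_j\ge1/2$, and $\gamma=1/2$ otherwise.*

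*(a) If $t>\tau$, then*
$$
H(t,K)\le\frac{1-K}{K}\exp\Big\{-\frac{(t-\tau)^2}{4t}\Big\}.
$$

*(b) For every $\lambda\ge4$,*
$$
\frac{\gamma K}{1-K}\Big(\frac{\lambda-4}{\lambda+4}\Big)^2P\{D\le n-\lambda w^{1/3}\}
\le H(t,K)\le
\frac{1-K}{K}\Big[P\{D\le n+\lambda w^{1/3}\}+2e^{-2\lambda}\Big].
$$
*The model of Section 2.1 achieves the lower bound.*

*(c) Let $K$ be fixed and $\tau\to\infty$, with the laws allowed to vary. If $(t-\tau)/\sqrt\tau\to\infty$, then $H(t,K)\to0$. If $(t-\tau)/\sqrt\tau\to-\infty$, then $H(t,K)\ge\gamma K/(1-K)-o(1)$.*

Thus $\tau$ is the threshold for every product distribution. At $K=1/2$ and $\gamma=1$, the maximal heritability falls from one to zero within a window of width $O(\sqrt\tau)$. For other prevalences, the two sides of (b) have different constants. In the critical window, the lower one is correct. Let $\Phi$ be the standard normal distribution function.

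**Theorem 3.** *Under (C1) and (C2),*
$$
H(t,K)\longrightarrow\frac{K}{1-K}\,\Phi(\xi).
$$
*Here $\tau=a(3-2a)L$ and $\sigma=(1-2a)\sqrt{a(1-a)L}$.*

For strict models, no asymptotics are needed.

**Theorem 4.** *Assume (C1), and write $H=H(L-1,K)$.*

*(a) We have*
$$
\frac{\gamma K}{1-K}\prod_{j=1}^Lr_j\le H\le\frac{1-K}{K}\prod_{j=1}^Lr_j .
$$
*The upper bound is an equality whenever $K\ge\max_ja_j$.*

*(b) Suppose that $L\ge2$, the factors share a law on three values, and $K<a$. Put $\Lambda=Kr^{L-2}/(1-K)$. Then*
$$
\Lambda\le H\le(1+m^{L-2})\Lambda\quad\text{if }m\ge1/2,
\qquad
\Lambda/2\le H\le2\Lambda\quad\text{if }m<1/2 .
$$

For Hardy–Weinberg loci with a common allele frequency, the two parts cover every $p$, $K$, and $L\ge2$. The maximal heritability of strict models decays exponentially in $L$ when $p<1-1/\sqrt2$. It stays bounded away from zero otherwise.

Finally, let $\mathcal P_t$ be the span of the functions that depend on at most $t$ factors. For binary factors, these are the polynomials of degree at most $t$. Define
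$$
\mathcal E(t)=\max_{|\varphi|\le1}\ \min_{Q\in\mathcal P_t}E|\varphi(X)-Q(X)| ,
$$
where $\varphi$ and $Q$ are real.

**Corollary 1.** *Under (C1), $\mathcal E(t)\le\exp\{-(t-\tau)^2/(4t)\}$ for $t>\tau$. Under (C1) and (C2), $\mathcal E(t)\to\Phi(\xi)$, and the parity of the number of non-major factors attains this limit.*

## 3. Numerical examples

Table 1 evaluates the formulas for Hardy–Weinberg loci with a common minor allele frequency $p$. No simulation is involved. The last three columns give the exact maximal heritability $r^L$ of a strict model at $K=1/2$, after rounding.

**Table 1.** Critical order, window width, and limits for strict models.

| $p$ | $\tau/L$ | $\sigma/\sqrt L$ | $L=2$ | $L=3$ | $L=5$ |
|---|---|---|---|---|---|
| 0.01 | 0.059 | 0.134 | $4.1\times10^{-4}$ | $8.4\times10^{-6}$ | $3.5\times10^{-9}$ |
| 0.05 | 0.273 | 0.239 | 0.012 | $1.3\times10^{-3}$ | $1.5\times10^{-5}$ |
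| 0.10 | 0.498 | 0.243 | 0.055 | 0.013 | $7.1\times10^{-4}$ |
| 0.20 | 0.821 | 0.134 | 0.316 | 0.178 | 0.056 |
| 0.50 | 1 | 0 | 1 | 1 | 1 |

Take $p=0.1$ and $K=1/2$ as an example. With many loci, a model can have heritability near one while every set of at most 49% of the loci is unassociated with disease. If the same is required of every set of at most 51%, the heritability is exponentially small. With three loci, no strict model reaches heritability 0.02, so a simulator given that target must fail.

## 4. Discussion

Bounded penetrances and skewed genotype frequencies force a form of effect hierarchy. Every model with substantial heritability has a nonzero effect of order at most $\tau+O(\sqrt\tau)$, and this order cannot be reduced. The statement concerns exact vanishing and does not say that the effect is easy to detect. For instance, nearly all the variance of parity lies near order $4a(1-a)L$, which exceeds $\tau$ when $a<1/2$.

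Some questions remain. We have not found the exact value of $H(t,K)$ for every finite $L$. Below the critical window, the limiting constant is undetermined when $K<1/2$ or $\gamma=1/2$, although the location of the threshold is settled in those cases too. The proofs use independence, and linkage disequilibrium will need a separate treatment.

## Appendix

Below, $\nu_j$ is the law of $X_j$ given that it is not major, and $\delta_{x_j}$ is the point mass at $x_j$.

### Proof of Theorem 1

Fix $x$ and $\rho$, and write $M=M(x)$. For $j\in M$, put
$$
k_j=B_j(\rho),\qquad b_j=\frac{r_j(1-k_j\rho)^2}{\rho},\qquad
\ell_j(y)=\frac{(1-k_jy)^2\delta_{x_j}+b_jy\,\nu_j}{(1-\rho y)^2}.
$$
For $j\notin M$, put $\ell_j(y)=\delta_{x_j}$. Define
$$
F(y)=\int g\,d\{\ell_1(y)\otimes\cdots\otimes\ell_L(y)\}.
$$
This function is holomorphic on a neighborhood of the closed unit disc, and $F(0)=g(x)$.

First, we bound $F$ on the unit circle. The definition of $k_j$ gives $k_j-\rho=r_j(1-k_j\rho)$. Hence
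$$
b_j=\frac{(k_j-\rho)(1-k_j\rho)}{\rho}=\frac{k_j}{\rho}+k_j\rho-1-k_j^2 .
$$
For $|y|=1$ and $j\in M$, the total variation of $\ell_j(y)$ is therefore
$$
\frac{|1-k_jy|^2+b_j}{|1-\rho y|^2}
=\frac{k_j/\rho+k_j\rho-2k_j\operatorname{Re}y}{1+\rho^2-2\rho\operatorname{Re}y}
=\frac{k_j}{\rho}.
$$
So $|F|\le\prod_{j\in M}(k_j/\rho)$ on the circle.

Next, we show that $F$ vanishes to high order at $\rho$. For $j\in M$, the measure $\ell_j(\rho)$ is a multiple of $\delta_{x_j}+r_j\nu_j=\mu_j/m_j$. Thus
$$
\ell_j(y)=c_j\mu_j+(y-\rho)\eta_j(y)
$$
with $c_j$ constant and $\eta_j$ holomorphic. Expand the product measure. Consider the term that selects $(y-\rho)\eta_j$ for $j\in S$ and $c_j\mu_j$ for $j\in M\setminus S$. It is an integral of $E(g\mid X_{S\cup M^c})$, and so it vanishes when $|S|+L-|M|\le t$. Every remaining term has $|S|\ge|M|-n$.

If $|M|>n$, then $F$ has a zero of order at least $|M|-n$ at $\rho$. Dividing by that power of the Blaschke factor and applying the maximum principle gives
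$$
|F(y)|\le\Big|\frac{\rho-y}{1-\rho y}\Big|^{|M|-n}\prod_{j\in M}\frac{k_j}{\rho},
\qquad |y|\le1,\ y\ne\rho. \tag{A1}
$$
If $|M|\le n$, the first factor is at least one, and (A1) follows from the maximum principle directly. Setting $y=0$ proves the theorem. ∎

### Proof of Theorem 2

For any feasible $f$, the function $g=(f-K)/(1-K)$ is $t$-pure, $|g|\le1$, and $h^2=\{(1-K)/K\}Eg^2$. It therefore suffices to prove the upper bounds for $t$-pure $g$ with $|g|\le1$.

**Part (a).** Let $v=1/\rho>1$. Theorem 1 can be written as
$$
|g(x)|\le v^{-(t+1)}\prod_{j\notin M(x)}v\prod_{j\in M(x)}vB_j(1/v).
$$
If $m_j>1/2$, then
$$
vB_j(1/v)=1+\frac{r_j(v^2-1)}{v+r_j}\le1+a_j(v^2-1).
$$
Since $v-1\le(v^2-1)/2$ and $\tau_j=a_j+2a_jm_j$, the expectation of the $j$th factor is at most
$$
1+a_j(v-1)+a_jm_j(v^2-1)\le1+\tau_j(v^2-1)/2 .
$$
If $m_j\le1/2$, the factor is $v$, and the last bound holds with $\tau_j=1$. By independence,
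$$
E|g|\le v^{-t}\exp\{\tau(v^2-1)/2\}.
$$
Choose $v^2=t/\tau$, and use $\log(t/\tau)\ge(1-\tau/t)+(1-\tau/t)^2/2$. This yields
$$
Eg^2\le E|g|\le\exp\{-(t-\tau)^2/(4t)\}. \tag{A2}
$$

**Upper bound in (b).** Differentiation gives
$$
-\frac{d}{ds}\log B_j(e^{-s})=\frac{d_j}{1+(1-d_j^2)\sinh^2(s/2)}. \tag{A3}
$$
For $0\le s\le1$, we have $\sinh^2(s/2)\le s^2/3$. Integrating (A3) then shows that
$$
\log B_j(e^{-s})\le-d_js+d_j(1-d_j^2)s^3/9 .
$$
Apply Theorem 1 with $\rho=e^{-s}$ and $s=w^{-1/3}$ to obtain
$$
|g(x)|\le\exp\Big\{\frac19-\frac{D(x)-n}{w^{1/3}}\Big\}. \tag{A4}
$$
Hence $g^2\le2e^{-2\lambda}$ on $\{D>n+\lambda w^{1/3}\}$. Using $g^2\le1$ elsewhere gives the bound.

**Lower bound in (b).** We begin with purity. In both cases of Step 1, $E\omega_j(X_j,0)=0$. Therefore
$$
E\Big\{\prod_j\omega_j(X_j,z)\,\Big|\,X_S\Big\}=\prod_{j\in S}\omega_j(X_j,z)\prod_{j\notin S}E\omega_j(X_j,z)
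$$
vanishes at $z=0$ to order at least $L-|S|$. For $|S|\le t$, this order is at least $n+1$. So $C_0,\ldots,C_n$ are $t$-pure, and so are $\operatorname{Re}U$ and $\operatorname{Im}U$.

Write $\prod_j\omega_j(x_j,z)=\omega(x)B_x(z)$, where
$$
B_x(z)=\prod_{j\in M(x)}B_j(z)=\sum_{l\ge0}\beta_lz^l .
$$
Here $|\omega(x)|=1$, and $\omega(x)$ is real when $\gamma=1$. The coefficients $\beta_l$ are real and absolutely summable.

We claim that
$$
|B_x(e^{i\theta})-e^{iD(x)\theta}|\le\min\{2,w|\theta|^3\}\quad\text{for all real }\theta. \tag{A5}
$$
Both terms have modulus one, which settles $|\theta|>\pi/2$, since $w(\pi/2)^3>2$. For $|\theta|\le\pi/2$, write $B_j(e^{i\theta})=e^{i\phi_j(\theta)}$ with $\phi_j(0)=0$. Then
$$
\phi_j'(\theta)=\frac{d_j}{\cos^2(\theta/2)+d_j^2\sin^2(\theta/2)},
$$
so that
$$
0\le\phi_j'(\theta)-d_j\le d_j(1-d_j^2)\tan^2(\theta/2)\le d_j(1-d_j^2)\theta^2 .
$$
Integrating and summing over $j\in M(x)$ proves (A5).

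Now define the trapezoid
$$
\psi(u)=\max\Big[0,\ \min\Big\{1,\ \frac{n-u}{R},\ \frac{u+2R}{R}\Big\}\Big].
$$
For $u\ge0$ it equals $\min\{1,(n-u)_+/R\}$, the weight in Step 3. Its second derivative is a measure of total variation $4/R$. Its Fourier transform is thus bounded and satisfies $|\hat\psi(\theta)|\le4/(R\theta^2)$. Fourier inversion and (A5) give
$$
\begin{aligned}
\Big|\sum_{l\ge0}\psi(l)\beta_l-\psi(D(x))\Big|
&\le\frac1{2\pi}\int_{\mathbb R}|\hat\psi(\theta)|\,|B_x(e^{i\theta})-e^{iD(x)\theta}|\,d\theta\\
&\le\frac4{\pi R}\int_0^\infty\frac{\min\{2,w\theta^3\}}{\theta^2}\,d\theta
=\frac{12}{\pi R}\Big(\frac w2\Big)^{1/3}\le\frac4\lambda .
\end{aligned}
$$
Consequently, for every $x$,
$$
U(x)=\frac{\lambda}{\lambda+4}\,\omega(x)\{\psi(D(x))+\epsilon(x)\},\qquad|\epsilon(x)|\le4/\lambda. \tag{A6}
$$
It follows that $|U|\le1$ everywhere, and $|U|\ge(\lambda-4)/(\lambda+4)$ on $\{D\le n-R\}$. The function $f$ of Step 4 thus takes values in $[0,2K]\subseteq[0,1]$ and is feasible. Its variance is at least $\gamma K^2E|U|^2$, which proves the lower bound.

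**Part (c).** The first assertion follows from (a). For the second, take $\lambda=\tau^{1/6}$. By (1), both $R$ and $\sigma$ are $O(\sqrt\tau)$. Since $n-ED=\tau-t-1$, Chebyshev's inequality gives $P\{D\le n-R\}\to1$. Now apply (b). ∎

### Proof of Theorem 3

Take $\lambda=L^{1/12}$, so that $R=\lambda w^{1/3}=o(\sqrt L)$. As $D/d$ is binomial with parameters $L$ and $m$, the central limit theorem gives
$$
P\{D\le n\pm R\}\to\Phi(\xi). \tag{A7}
$$
The lower limit follows from Theorem 2(b).

For the upper limit, let $f$ be a maximizer and put $g=f-K$. Then $-K\le g\le1$. We shall prove that $(g-K)_+\to0$ in probability. Define the operators
$$
T_j\varphi(x)=\mathbf 1\{j\in M(x)\}\Big\{\varphi(x)+\int\varphi\,d\nu_j\Big\},\qquad T=\frac1L\sum_{j=1}^LT_j,
$$
where the integral acts on coordinate $j$ only. Fix $A>0$ and an integer $N\ge2$. Implied constants may depend on $A$, $N$, and the common law.

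**Step 1: a pointwise bound for $T^Ng$.** Fix $x$ with $D(x)\ge n-A\sqrt L$, and write $M=M(x)$. Consider the polynomial
$$
G(\zeta)=\Big\{\prod_{j=1}^L(I+\zeta T_j)g\Big\}(x)=\sum_{l}G_l\zeta^l .
$$
It is the integral of $g$ against $\delta_{x_j}+\zeta(\delta_{x_j}+\nu_j)$ in the coordinates $j\in M$, and against $\delta_{x_j}$ in the others.

Use the notation from the proof of Theorem 1, with $\rho=e^{-s}$ and $s=N/\sqrt L$. Then $F(y)=q(y)^{|M|}G(\zeta(y))$, where
$$
q(y)=\frac{(1-ky)^2-by}{(1-\rho y)^2},\qquad\zeta(y)=\frac{by}{(1-ky)^2-by}.
$$
By (A3), $k=\exp\{-ds+O(s^3)\}$. Since $r(1+d)^2=1-d^2$, we also have $b=(1-d^2)s^2+O(s^3)$.

Let $|y|\le1/2$ and $u=y/(1-y)$, so that $u+u^2=y/(1-y)^2$. Uniformly in $y$, for small $s$ of either sign,
$$
\log(1-e^{-s}y)=\log(1-y)+us-\tfrac12(u+u^2)s^2+O(|s|^3).
$$
This expansion gives
$$
\frac{\rho-y}{1-\rho y}=\exp\{-(1+2u)s+O(s^3)\}.
$$
It also gives
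$$
\log q(y)=-2(1-d)us+(1-d^2)(u+u^2)s^2-b(u+u^2)+O(s^3)=-2(1-d)us+O(s^3).
$$
Insert these and $k/\rho=\exp\{(1-d)s+O(s^3)\}$ into (A1). Using $D(x)=d|M|$, we obtain
$$
|G(\zeta(y))|\le\exp\big[s\{n-D(x)\}\operatorname{Re}(1+2u)+O(Ls^3)\big].
$$
Here $0<\operatorname{Re}(1+2u)\le3$ and $Ls^3\to0$. So $|G(\zeta(y))|\le2e^{3AN}$ for large $L$.

When $b<1/2$, the function $\zeta(y)$ is holomorphic on $|y|\le1/2$ and has one zero there. On $|y|=1/2$, it satisfies $|\zeta(y)|\ge b/5$. By Rouché's theorem, its image contains the disc $|\zeta|<b/5$. Cauchy's estimate now yields $|G_N|\le2e^{3AN}(5/b)^N$. Since $Lb\to(1-d^2)N^2$ and $N!\le N^N$, for large $L$ we have
$$
\frac{N!}{L^N}|G_N|\le\Big(\frac{c_A}{N}\Big)^N,\qquad c_A=\frac{20e^{3A}}{1-d^2}.
$$
In the expansion of $T^N$, the terms with distinct indices contribute $N!L^{-N}G_N$. The others contribute $O(1/L)$, because each $T_j$ has norm at most two in the supremum norm. Therefore
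$$
|T^Ng(x)|\le(c_A/N)^N+O(1/L)\quad\text{uniformly on }\{D\ge n-A\sqrt L\}. \tag{A8}
$$

**Step 2: from $T^N$ to $T$.** Let $\tilde g=g\,\mathbf 1\{D\ge n-A\sqrt L\}$. The value $T^N\tilde g(x)$ involves only points $x'$ with $D(x)-N\le D(x')\le D(x)$. It is zero when $D(x)<n-A\sqrt L$, and equals $T^Ng(x)$ when $D(x)\ge n-A\sqrt L+N$. The strip between these sets has probability $o(1)$, and $|T^N\tilde g|\le2^N$ on it. By (A8),
$$
\limsup_{L\to\infty}\|T^N\tilde g\|_2\le(c_A/N)^N,
$$
where norms and adjoints refer to the law of $X$.

The $L_2$ operator norm of $T_j$ does not depend on $L$. Operators acting on different coordinates commute, so
$$
TT^*-T^*T=L^{-2}\sum_j(T_jT_j^*-T_j^*T_j)
$$
has norm $O(1/L)$. Hence $(T^*T)^N-(T^*)^NT^N$ also has norm $O(1/L)$. As $\|\tilde g\|_2\le1$, Hölder's inequality in an eigenbasis of $T^*T$ gives
$$
\|T\tilde g\|_2^{2N}\le\langle(T^*T)^N\tilde g,\tilde g\rangle=\|T^N\tilde g\|_2^2+O(1/L).
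$$
Thus $\limsup_L\|T\tilde g\|_2\le c_A/N$. The constant $c_A$ does not depend on $N$, so $\|T\tilde g\|_2\to0$.

**Step 3: conclusion.** Let $\Omega_A=\{D\ge n-A\sqrt L+1\}$. Since $g\ge-K$, on $\Omega_A$ we have
$$
T\tilde g(x)=Tg(x)\ge\frac{|M(x)|}{L}\{g(x)-K\}.
$$
Since $n=dmL+O(\sqrt L)$, we also have $|M(x)|/L\ge m/2$ on $\Omega_A$ for large $L$. Step 2 therefore gives $E\{(g-K)_+^2\mathbf 1_{\Omega_A}\}\to0$. Moreover, $\lim_LP(\Omega_A^c)$ tends to zero as $A\to\infty$. It follows that $E(g-K)_+\to0$.

Finally, $g^2\le K^2+2(g-K)_+$. Use this on $\{D\le n+R\}$ and (A4) on its complement:
$$
Eg^2\le K^2P\{D\le n+R\}+2E(g-K)_++2e^{-2\lambda}.
$$
By (A7), the right side tends to $K^2\Phi(\xi)$. Dividing by $K(1-K)$ gives the upper limit. ∎

### Proof of Theorem 4

**Part (a).** Here $n=0$. Letting $\rho\downarrow0$ in Theorem 1 shows that every $(L-1)$-pure function satisfies
$$
|g(x)|\le\|g\|_\infty\prod_{j\in M(x)}r_j . \tag{A9}
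$$
For $m_j\ge1/2$, we have $a_j+m_jr_j^2=r_j$. Applying (A9) to $g=f-K$, squaring, and averaging gives $Eg^2\le(1-K)^2\prod_jr_j$.

For the lower bound, the function $C_0$ of Section 2.1 is $(L-1)$-pure, with $|C_0|\le1$ and $E|C_0|^2=\prod_jr_j$. It is real when $\gamma=1$. Take the better of $f=K(1+\operatorname{Re}C_0)$ and $f=K(1+\operatorname{Im}C_0)$.

Suppose now that $K\ge\max_ja_j$. Then all $m_j\ge1/2$ and $r_j\le K/(1-K)$. Let $V(x)=\prod_jV_j(x_j)$, where $V_j=-r_j$ at the major value and $V_j=1$ otherwise. Each $V_j$ has mean zero, $EV^2=\prod_jr_j$, and $-\max_jr_j\le V\le1$. So $f=K+(1-K)V$ is feasible and attains the upper bound.

**Part (b).** For $m<1/2$, the lower bound is that of (a). For $m\ge1/2$, the assumption $K<a$ gives $K/r<1-K$. Hence $f=K+(K/r)V$ is feasible, and its variance is $K^2r^{L-2}$.

For the upper bounds, let $f$ be feasible, put $g=f-K$, and fix $x_3,\ldots,x_L$. The function $f$ is nonnegative and its average over $x_1$ is $K$, so $f(x)\le K/\mu_1(x_1)$. Its average over $x_2$ is also $K$. Summing over the three values of $x_1$ gives $E(f^2\mid x_3,\ldots,x_L)\le3K^2$, that is,
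$$
E(g^2\mid x_3,\ldots,x_L)\le2K^2. \tag{A10}
$$
This proves the upper bound for $m<1/2$.

Let $m\ge1/2$, and suppose that exactly $s\ge1$ of $x_3,\ldots,x_L$ are major. Let $j$ be one of these coordinates, and put $\bar g=\int g\,d\nu_j$. This is an $(L-2)$-pure function of the other $L-1$ factors. Whenever $x_j$ is major, $g=-r\bar g$. As $g\ge-K$, we get $-K\le\bar g\le K/r$, and so $\|\bar g\|_\infty\le K/r$. Applying (A9) to $\bar g$ and averaging over $x_1,x_2$ gives
$$
E(g^2\mid x_3,\ldots,x_L)\le r^2\,(K/r)^2\,r^{2(s-1)}\,r^2=K^2r^{2s}.
$$
The case $s=0$ has probability $a^{L-2}$ and is covered by (A10). Since $Er^{2s}=r^{L-2}$, we conclude that
$$
Eg^2\le K^2(r^{L-2}+a^{L-2})=K^2r^{L-2}(1+m^{L-2}).\qquad∎
$$

### Proof of Corollary 1

The $t$-pure functions form the annihilator of $\mathcal P_t$. As in Dachman-Soled et al. (2015), linear programming duality gives
$$
\min_{Q\in\mathcal P_t}E|\varphi-Q|=\max\{E(\varphi g):\ g\text{ is $t$-pure},\ |g|\le1\}.
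$$
Hence $\mathcal E(t)$ is the maximum of $E|g|$ over such $g$, and (A2) proves the first assertion.

Under (C2), take $\lambda=L^{1/12}$. By (A4),
$$
\mathcal E(t)\le P\{D\le n+R\}+2e^{-\lambda}.
$$
In this setting, $\omega(x)$ is the parity of the number of non-major factors, and $U$ is real. By (A6),
$$
E(\omega U)\ge\frac{\lambda}{\lambda+4}\Big[P\{D\le n-R\}-\frac4\lambda\Big].
$$
Both bounds tend to $\Phi(\xi)$ by (A7). ∎
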